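\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\noindent{\em Proof.}}{\mbox{}\hfill $\Box$\medskip}
\newenvironment{ex}{\noindent{\bf Example. }}{\smallskip}
\newenvironment{rem}{\noindent{\bf Remark. }}{\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\title{Littlewood identities with any number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The two- and three-parameter Schur function identities of Ishikawa--Wakayama~\cite{IW} and Jouhet--Zeng~\cite{JZ} are extended to any number of parameters, in the numerator as well as in the denominator. We also obtain the bounded version in the same generality, which answers Bressoud's question~\cite{Br} for the whole family. The sieve of Jouhet and Zeng is shown to have no literal analogue with four or more parameters.
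\end{abstract}

\section{Introduction}
Let $X=(x_1,\ldots,x_n)$ be a sequence of $n\geq1$ indeterminates. Our reference for partitions and symmetric functions is~\cite{Ma}. For a finite sequence $Z=(z_1,\ldots,z_N)$, let $Z^{-1}$ be the sequence of inverses and put
$$
p(Z)=\prod_i z_i,\qquad \Delta(Z)=\prod_{i<j}(z_i-z_j),\qquad
\Psi(Z)=\prod_{i<j}(1-z_iz_j).
$$
A partition $\la$ with at most $n$ parts has $c_j=\la_j-\la_{j+1}$ columns of length $j$, and its Schur function is $s_\la(X)=\det(x_i^{\la_j+n-j})/\Delta(X)$. Given indeterminates $A=(a_1,\ldots,a_k)$ and $B=(b_1,\ldots,b_d)$, define polynomials $f_\la(A|B)$ by
\begin{equation}\label{def}
\sum_\la f_\la(A|B)\,s_\la(X)=\Phi(X;A|B):=
\frac1{\Psi(X)}\prod_{i=1}^n\frac{\prod_{b\in B}(1+bx_i)}{\prod_{a\in A}(1-ax_i)}.
\end{equation}
They do not change when zeros are appended to $A$ or $B$. We write $f_\la(A)$ when $B$ is empty or consists of zeros. Littlewood's identity $\sum_{\nu'\,\mathrm{even}}s_\nu(X)=1/\Psi(X)$ and Pieri's rule give
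\begin{equation}\label{skew}
f_\la(A)=\sum_{\nu'\ \mathrm{even}}s_{\la/\nu}(A);
\end{equation}
see \cite{La} for the $\la$-ring approach to such expansions. The problem is to evaluate this sum in terms of the $c_j$. For $k=1$ its value is $a_1^{c_1+c_3+\cdots}$, as Littlewood knew. For $k=2$, Ishikawa and Wakayama~\cite{IW} found
\begin{equation}\label{iw}
f_\la(a_1,a_2)=\prod_{j\ \mathrm{odd}}h_{c_j}(a_1,a_2)\prod_{j\ \mathrm{even}}h_{c_j}(1,a_1a_2).
\end{equation}
For $k=3$ they made a conjecture, which was proved in~\cite{JZ}. Let $\tau_j$ lower the index $c_j$ by one, and put $P_r=h_r(1,a_1a_2,a_1a_3,a_2a_3)$ and $Q_r=h_r(a_1,a_2,a_3,a_1a_2a_3)$.

\begin{theo}[Jouhet--Zeng]\label{th:JZ} For $k=3$,
$$
f_\la(A)=\prod_{j=1}^{n-1}(1-a_1a_2a_3\,\tau_j\tau_{j+1})\;
h_{c_1}(A)\,P_{c_2}Q_{c_3}P_{c_4}Q_{c_5}\cdots .
$$
\end{theo}

Our extension to all $k$ has two ingredients. The first replaces $P_r$ and $Q_r$. For $\epsilon,r\in\Z$ and $\gamma\in\Z^N$, put $\kappa_j=\gamma_j+N-j$ and
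\begin{equation}\label{O}
O^\epsilon_{r,\gamma}(Z)=
\frac{\det\bigl(z_i^{\kappa_j}+z_i^{r+2N-2-\kappa_j}\bigr)
+(-1)^\epsilon\det\bigl(z_i^{\kappa_j}-z_i^{r+2N-2-\kappa_j}\bigr)}
{2\,\Delta(Z)\Psi(Z)},
\end{equation}
with determinants of order $N$. We omit $\gamma$ when it is zero. By Weyl's formula, (\ref{O}) is zero or $\pm p(Z)^{r/2}$ times an irreducible character of $\mathfrak{so}_{2N}$, and it is a Laurent polynomial. Let $\tau$ lower $r$ by one, let $w_l$ raise $\gamma_l$ by one, and put $W=(w_1,\ldots,w_N)$. As usual with raising operators, an expression in $\tau$ and $W$ is first expanded into monomials, and these act on the indices only.

The second ingredient replaces the factor $1-a_1a_2a_3\tau_j\tau_{j+1}$. For finite sequences $U$ and $V$, put
$$
K_B(U,V;z)=
\frac{\det\Bigl(b_i^{j-1}\prod_{u\in U}(1+b_iu)-z\,b_i^{d-j}\prod_{v\in V}(1+b_i/v)\Bigr)_{1\leq i,j\leq d}}
{\prod_{i<j}(b_j-b_i)\prod_{i\leq j}(1-b_ib_j)},
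$$
which is $1$ if $d=0$. The numerator is alternating in $B$, so $K_B$ is regular at $B=(0^d)$. Its value there is obtained by taking the coefficient of $b_i^{i-1}$ in row $i$:
\begin{equation}\label{K0}
K_{(0^d)}(U,V;z)=\det\bigl(e_{i-j}(U)-z\,e_{i+j-d-1}(V^{-1})\bigr)_{1\leq i,j\leq d}.
\end{equation}

\begin{theo}\label{th:main} Let $k\geq2$ and $d=k-2$. The coefficients in (\ref{def}) are
$$
f_\la(A|B)=\prod_{j=1}^nK_B\bigl(W_j,W_{j-1};\,p(A)\tau_{j-1}\tau_j\bigr)\;
O^1_{c_1}(A)\,O^2_{c_2}(A)\cdots O^n_{c_n}(A),
$$
where $\tau_j$ and $W_j$ act on the $j$th factor for $j\geq1$, while $\tau_0=1$ and $W_0=A$.
\end{theo}

For $k=2$ this is (\ref{iw}), and for $k=3$, $B=(0)$ it is theorem~\ref{th:JZ}. The operators $W_j$ do not occur in these two cases, and one may ask whether they can always be avoided. They cannot.

\begin{theo}\label{th:opt} Let $G=\sum_\la f_\la(A)\,u_1^{c_1}\cdots u_n^{c_n}$, summed over the partitions with at most $n$ parts.
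\begin{itemize}
\item[(i)] If $k\geq4$ and $n\geq3$, then $G$ is not the product of a power series free of $u_1$ and a power series free of $u_n$.
\item[(ii)] If $k\geq2$ and $k-1\leq j<n$, then the matrix $(f_\la(A))$, with rows indexed by $(c_1,\ldots,c_j)$ and columns by $(c_{j+1},\ldots,c_n)$, has rank exactly $2^{k-2}$ over $\Q(A)$.
\end{itemize}
\end{theo}

\begin{rem}
Suppose that $f_\la(A)$ is obtained, as in theorem~\ref{th:JZ}, by applying a product of polynomials in the $\tau_j$ to some product $F_1(c_1)\cdots F_n(c_n)$, with $F_j(r)=0$ for $r<0$. Replacing $\tau_j$ by $u_j$ turns this into a factorization of $G$. By (i), for $k\geq4$ one of the polynomials must involve both $\tau_1$ and $\tau_n$. So no sieve of this kind has bounded range. By (ii), in any formula that couples only neighbouring factors, the operator joining factors $j\geq k-1$ and $j+1$ has at least $2^{k-2}$ terms.
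\end{rem}

We turn to the bounded sums
$$
S_m(X;A|B)=\sum_{\la\subseteq(m^n)}f_\la(A|B)\,s_\la(X).
$$
Macdonald~\cite{Ma} evaluated $S_m$ for $A=(1)$ and $B$ empty. The case without parameters is due to Okada~\cite{Ok}; see also~\cite{Br}.

\begin{theo}[Okada]\label{th:Ok} If $m\geq0$ and $N$ is even, then
$$
\sum_{\la\subseteq(m^N),\ \la'\,\mathrm{even}}s_\la(z_1,\ldots,z_N)=O^0_m(z_1,\ldots,z_N).
$$
\end{theo}

A single free parameter $a_1$ counts odd columns. This case was treated by Krattenthaler~\cite{Kr} and, recently, by Huh, Kim, Krattenthaler and Okada~\cite{HKKO}. Bressoud~\cite{Br} asked for a bounded form of the two-parameter identity. Jouhet and Zeng proposed one in \cite[theorem~5]{JZ}, but it needs a correction for generic parameters, as we explain in section~5. In another direction, Warnaar~\cite{Wa} extended the case $A=(1,-1)$, $d=2$ of (\ref{def}) to Hall--Littlewood polynomials, and Rains and Warnaar~\cite{RW} proved bounded identities for Hall--Littlewood and Macdonald polynomials, including one with these two parameters. For general parameters, $S_m/\Phi$ can be written as a Fredholm Pfaffian through the Pfaffian Schur process~\cite{BR}. The next theorem gives a finite closed form, governed by the same kernel as theorem~\ref{th:main}.

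\begin{theo}\label{th:bd} Let $k\geq1$ and $d=k-1$. For all $m\geq0$,
$$
\sum_{\la\subseteq(m^n)}f_\la(A|B)\,s_\la(X)
=K_B\bigl(W,(X^{-1},A);\,p(A)\tau\bigr)\;O^0_m(X,A),
$$
where $(X,A)$ is the concatenated sequence of $N=n+k$ variables.
\end{theo}

An equivalent sum over sign vectors, in the style of Macdonald, is given in (\ref{signs}).

\medskip
\begin{rem}
The relations between $d$ and $k$ cost no generality, because either sequence may be padded with zeros. The kernel remains regular when some $b_i$ are set to zero. The right-hand sides of theorems~\ref{th:main} and~\ref{th:bd} are sums of Laurent polynomials in $A$, so setting $a_l=0$ amounts to taking the constant term in $a_l$. Both theorems therefore cover $\Psi(X)^{-1}\prod_iH(x_i)$ for every rational function $H$ with $H(0)=1$. In particular $A=(1,-1,0,\ldots,0)$ gives the companion identities at the end of \cite[section~2]{JZ}, now with any number of parameters.
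\end{rem}

Sections 2, 3 and 4 contain the proofs of theorems~\ref{th:main}, \ref{th:opt} and~\ref{th:bd}. Section~5 spells out the cases $k=2,3,4$.

\section{Proof of theorem~\ref{th:main}}
For $\xi\in\{\pm1\}^N$, let $|\xi|$ be the number of negative entries, and put
$$
Z^\xi=(z_1^{\xi_1},\ldots,z_N^{\xi_N}),\qquad p_\xi=p_\xi(Z)=\prod_{\xi_i=-1}z_i.
$$
All congruences are modulo $2$. We begin by translating the operators into sums over $\xi$.

\begin{lem}\label{l:op} If $g(W;\tau)$ is a Laurent polynomial, symmetric in $W$, then
$$
g(W;\tau)\,O^\epsilon_r(Z)=\sum_{|\xi|\equiv\epsilon}g(Z^\xi;1/p_\xi)\,\frac{p_\xi^{\,r}}{\Psi(Z^\xi)}.
$$
\end{lem}
\begin{proof}
Inverting $x$ divides $(x-y)(1-xy)$ by $x^2$, and likewise for $y$. Hence $\Delta(Z)\Psi(Z)=p_\xi^{2N-2}\Delta(Z^\xi)\Psi(Z^\xi)$. Expanding the determinants in (\ref{O}) by linearity in the rows now gives
$$
O^\epsilon_{r,\gamma}(Z)=\sum_{|\xi|\equiv\epsilon}
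\frac{\det\bigl(z_i^{\xi_i\kappa_j}\bigr)}{\Delta(Z^\xi)}\,\frac{p_\xi^{\,r}}{\Psi(Z^\xi)}.
$$
It remains to note that $\sum_\gamma g_\gamma\det(y_i^{\gamma_j+N-j})=g(Y)\Delta(Y)$ for every symmetric Laurent polynomial $g(Y)=\sum_\gamma g_\gamma y^\gamma$.
\end{proof}

Next we study the values of the kernel that arise in these sums. Put $D(Y|B)=K_B(Y,Y;p(Y))$, which is symmetric in $Y$. If, up to order, $U=(Y,Y')$ and $V=(Y,Y'^{-1})$, then a common factor can be taken out of each row, and
\begin{equation}\label{KD}
K_B(U,V;p(Y))=D(Y|B)\prod_{y\in Y'}\prod_{b\in B}(1+by).
\end{equation}

\begin{lem}\label{l:D} Let $Y$ and $B$ have $s$ and $d$ entries, and suppose that $\rho=s-d-1$ is even.
\begin{itemize}
\item[(i)] $D(Y|B)$ is a polynomial in $Y$ and $B$, of degree at most $\rho$ in each $b_i$. It is zero if $\rho<0$.
\item[(ii)] $D\bigl((y,Y)\,|\,(-y,B)\bigr)=D(Y|B)\prod_{y'\in Y}(1-yy')$.
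\item[(iii)] If $\rho=0$, then $D(Y|B)=\Psi(Y)$.
\end{itemize}
\end{lem}
\begin{proof}
Put $E(b)=\prod_{y'\in Y}(1+by')$ and $E^*(b)=b^sE(1/b)$. The numerator of $D(Y|B)$ is $\det(g_j(b_i))$, where
$$
g_j(b)=b^{j-1}E(b)-b^{d-j}E^*(b).
$$

(i) Each $g_j$ has degree at most $s+d-1=\rho+2d$, and $b^{\rho+2d}g_j(1/b)=-g_j(b)$. Since $\rho$ is even, $g_j(\pm1)=0$. So the determinant vanishes when $b_i=\pm1$, and when $b_i=b_j$ or $b_ib_j=1$ with $i\neq j$. It is therefore divisible by the denominator, which has degree $2d$ in each $b_i$. If $\rho<0$, then $d\geq1$ and the quotient must be zero.

(ii) For the longer sequences, the columns are given by
$$
g_j^+(b)=b^{j-1}(1+by)E(b)-b^{d+1-j}(b+y)E^*(b),\qquad 1\leq j\leq d+1.
$$
These satisfy $g^+_{j+1}+yg^+_j=(b+y)(1+by)g_j$. Add $y$ times column $j$ to column $j+1$, for $j=d,\ldots,1$. The first row, in which $b=-y$, becomes $((1-y^2)E(-y),0,\ldots,0)$. The new determinant is thus
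$$
E(-y)\,\det(g_j(b_i))\cdot(1-y^2)\prod_{i=1}^d(b_i+y)(1+b_iy).
$$
The factor after the dot is the ratio of the new denominator to the old one.

(iii) By (i), $D(Y|B)$ does not depend on $B$. We may therefore take $b_1=-y_1$ and apply (ii). The result follows by induction from the trivial case $d=0$, $s=1$.
\end{proof}

\begin{rem}
For $\rho\geq0$, the expansion of $D(Y|B)/\Psi(Y)$ by rows is the expression that appears in the ratios theorem for the symplectic group $Sp(\rho)$; see \cite[theorem~4.2]{CFZ}. We do not use that theorem.
\end{rem}

The key step is that removing the first row of $\la$ inverts one of the parameters.

\begin{lem}\label{l:refl} Let $d<k$, and let $A^{(l)}$ be $A$ with $a_l$ replaced by $1/a_l$. Then
$$
f_\la(A|B)=\sum_{l=1}^k a_l^{\la_1}\,
\frac{\prod_{b\in B}(1+b/a_l)}{\prod_{i\neq l}(1-a_i/a_l)}\;
f_{(\la_2,\ldots,\la_n)}(A^{(l)}|B).
$$
\end{lem}
\begin{proof}
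By (\ref{def}), $f_\la(A|B)$ is the coefficient of $\prod_jx_j^{\la_j+n-j}$ in $\Delta(X)\Phi(X;A|B)$. With $X'=(x_2,\ldots,x_n)$, this series equals $\varphi(x_1)\Delta(X')\Phi(X';A|B)$, where
$$
\varphi(x)=\frac{\prod_{b}(1+bx)}{\prod_{a}(1-ax)}\prod_{j=2}^n\frac{x-x_j}{1-xx_j}
=\sum_{l=1}^k\frac{\alpha_l}{1-a_lx}+\sum_{j=2}^n\frac{\beta_j}{1-x_jx}.
$$
The partial fraction expansion has no polynomial part because $d<k$. Its coefficients are
\begin{align*}
\alpha_l&=a_l^{1-n}\,\frac{\prod_b(1+b/a_l)}{\prod_{i\neq l}(1-a_i/a_l)}\prod_{j=2}^n\frac{1-a_lx_j}{1-x_j/a_l},\\
\beta_j&=x_j^{k-d-1}(1-x_j^2)\,\frac{\prod_b(x_j+b)}{\prod_a(x_j-a)}\prod_{i\neq1,j}\frac{1-x_ix_j}{x_j-x_i}.
\end{align*}
Put $L=\la_1+n-1$. The coefficient of $x^L$ in $\varphi$ is $\sum_l\alpha_la_l^L+\sum_j\beta_jx_j^L$.

Now $\beta_j\Delta(X')\Phi(X';A|B)$ is a power series in $X'$ over $\Q(A,B)$, and $L>\la_j+n-j$ for $j\geq2$. So the terms $\beta_jx_j^L$ contribute nothing to $f_\la(A|B)$. In the remaining terms, the last product in $\alpha_l$ changes $\Phi(X';A|B)$ into $\Phi(X';A^{(l)}|B)$. Extracting the coefficient of $\prod_{j\geq2}x_j^{\la_j+n-j}$ gives the lemma.
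\end{proof}

We now iterate lemma~\ref{l:refl}. The successive parameter sequences are $A^{\xi^0},\ldots,A^{\xi^n}$, where $\xi^0=(1,\ldots,1),\xi^1,\ldots,\xi^n$ is a walk on the cube $\{\pm1\}^k$. Write $p_\xi=p_\xi(A)$. Suppose that step $j$ goes from $\xi$ to $\eta$ and inverts the entry $t$, so that, up to order, $A^\xi=(Y,t)$ and $A^\eta=(Y,1/t)$. Then $t=p_\eta/p_\xi$, and the step has weight
$$
\Bigl(\frac{p_\eta}{p_\xi}\Bigr)^{\la_j}\frac{J(\xi,\eta)}{\Psi(A^\eta)},
\qquad\text{where}\quad J(\xi,\eta)=\Psi(Y)\prod_{b\in B}(1+b/t).
$$
Put $J(\xi,\eta)=0$ if $\xi$ and $\eta$ are not adjacent. Since $p_{\xi^0}=1$, collecting the powers of each $p_{\xi^j}$ yields
\begin{equation}\label{walk}
f_\la(A|B)=\sum_{\substack{\xi^1,\ldots,\xi^n\\ |\xi^j|\equiv j}}\ \prod_{j=1}^n
J(\xi^{j-1},\xi^j)\,\frac{p_{\xi^j}^{\,c_j}}{\Psi(A^{\xi^j})}.
\end{equation}

Let $d=k-2$, and let $\xi$ and $\eta$ differ in an odd number $q$ of places. The $k-q$ common entries $Y$ of $A^\xi$ and $A^\eta$ satisfy $p(Y)=p(A)/(p_\xi p_\eta)$. Lemma~\ref{l:D} applies with $\rho=1-q$, so $D(Y|B)$ equals $\Psi(Y)$ if $q=1$ and vanishes if $q\geq3$. In both cases (\ref{KD}) gives
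$$
J(\xi,\eta)=K_B\Bigl(A^\eta,A^\xi;\frac{p(A)}{p_\xi p_\eta}\Bigr).
$$
Hence lemma~\ref{l:op}, applied to each of the $n$ factors, transforms the right-hand side of theorem~\ref{th:main} into (\ref{walk}). This completes the proof.

\section{Proof of theorem~\ref{th:opt}}
By (\ref{skew}), $f_\la(A)$ enumerates the tableaux of shape $\la/\nu$, with $\nu'$ even and entries at most $k$. Encode a column of such a tableau by $v=(v_1,\ldots,v_k)$, where $v_l$ counts its cells that lie in $\nu$ or contain an entry $\leq l$. The number of its cells in $\nu$ is then $v_0=2\lfloor v_1/2\rfloor$, a weakly increasing function of $v_1$.

Let $\mathcal C$ be the set of $v\in\N^k$ with $v_{l+1}-v_l\in\{0,1\}$ and $1\leq v_k\leq n$, ordered componentwise. A sequence of columns forms a tableau exactly when it is weakly decreasing in $\mathcal C$. So $G$ is obtained from
$$
\mathcal G=\sum_{\text{multichains }M\text{ of }\mathcal C}\ \prod_{v\in M}t_v
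$$
by the substitution $t_v=u_{v_k}\prod_{l=1}^ka_l^{v_l-v_{l-1}}$.

\medskip
\textbf{Part (i).} It suffices to find a monomial of $\log G$ that is divisible by $u_1u_n$. The coefficients of $\log G$ are polynomials in $A$, so we may set $a_5=\cdots=a_k=0$ and assume $k=4$.

Join two elements of $\mathcal C$ by an edge if they are incomparable. If no edge joins two disjoint sets of vertices, the restriction of $\mathcal G$ to their union is the product of its restrictions to each. Consequently every monomial of $\log\mathcal G$ has connected support.

Put $\phi(v)=v_1+v_4$. We claim that $\phi$ changes by at most $1$ along an edge $vv'$. The sequence $\theta=v-v'$ has steps in $\{-1,0,1\}$ and takes both signs. After possibly exchanging $v$ and $v'$, we have $\theta_i\geq1$ and $\theta_j\leq-1$ for one of the following pairs $(i,j)$:
\begin{itemize}
\item $(1,3)$: then $\theta_1=1$ and $-2\leq\theta_4\leq0$;
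\item $(2,4)$: then $0\leq\theta_1\leq2$ and $\theta_4=-1$;
\item $(1,4)$: then $\theta_1\geq1$, $\theta_4\leq-1$ and $\theta_1-\theta_4\leq3$.
\end{itemize}
In each case $|\theta_1+\theta_4|\leq1$, as claimed.

We have $\phi(v)\leq2$ if $v_4=1$, and $\phi(v)\geq2n-3$ if $v_4=n$. So a monomial of $\log\mathcal G$ that contains vertices of both kinds has degree at least $q=2n-4$. If its degree is $q$, it has one vertex for each value $2,\ldots,2n-3$ of $\phi$. It is then squarefree, and its support induces a path. Such paths exist: take
$$
(j,j,j,j),\quad (j-1,j,j+1,j+2),\qquad j=1,\ldots,n-2.
$$

Let $t_1,\ldots,t_q$ be the variables along any such path, and compute modulo their squares. The restriction $I_i$ of $\mathcal G$ to the first $i$ vertices satisfies $I_i=I_{i-1}+t_iI_{i-2}$, with $I_0=I_{-1}=1$. Thus $R_i=I_{i-1}/I_i$ satisfies $R_i=1-t_iR_{i-1}$, and $\log I_q=\log I_{q-1}+t_qR_{q-1}$. It follows that $t_1\cdots t_q$ has coefficient $(-1)^{q-1}=-1$ in $\log\mathcal G$.

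The terms of $\log G$ that have degree $q$ in $u_1,\ldots,u_n$ and are divisible by $u_1u_n$ therefore form the negative of a nonempty sum of monomials. This proves (i).

\medskip
\textbf{Part (ii).} Split a multichain into its upper part, where $v_k>j$, and its lower part, where $v_k\leq j$. The upper part constrains the lower one only through the vector $(\min(v_l,j))_{1\leq l\leq k}$, where $v$ is its least element. If the upper part is empty, use the vector $(j,\ldots,j)$. This vector ends with $j,j$ and has steps in $\{0,1\}$, so it takes at most $2^{k-2}$ values. Hence the rank is at most $2^{k-2}$.

For the reverse inequality, take $B$ empty and cut the walks in (\ref{walk}) between $\xi^j=\xi$ and $\xi^{j+1}=\eta$:
$$
f_\la(A)=\sum_{|\xi|\equiv j,\ |\eta|\equiv j+1}F_\xi(c_1,\ldots,c_j)\,J(\xi,\eta)\,F'_\eta(c_{j+1},\ldots,c_n).
$$
Here $F_\xi$ is a linear combination, with nonzero coefficients, of the functions $\prod_{i\leq j}p_{\xi^i}^{\,c_i}$, one for each walk of $j$ steps from $\xi^0$ to $\xi$. There is such a walk, since $|\xi|\leq k\leq j+1$ and $|\xi|\equiv j$. Different walks give different characters of the monoid $\N^j$, so the $F_\xi$ are linearly independent. The same argument applies to the $F'_\eta$.

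The required rank is therefore that of $J$. The submatrix of $J$ with $\xi_k=1$ and $\eta_k=-1$ has order $2^{k-2}$ and exactly one nonzero entry in each row and each column. This proves (ii).

\section{Proof of theorem~\ref{th:bd}}
Put $T=(X,A)$ and $N=n+k$, and write $p_\xi=p_\xi(T)$ for $\xi\in\{\pm1\}^N$. Let $Y_\xi$ consist of the $x_i^{-1}$ with $\xi_i=-1$ and the $a_l$ with $\xi_{n+l}=1$, and let $Y'_\xi$ consist of the other entries of $T^\xi$. Up to order, $(X^{-1},A)=(Y_\xi,Y_\xi'^{-1})$, and $p(Y_\xi)=p(A)/p_\xi$. By lemma~\ref{l:op} and (\ref{KD}), the theorem is equivalent to
\begin{equation}\label{signs}
S_m(X;A|B)=\sum_{|\xi|\equiv0}\frac{p_\xi^{\,m}}{\Psi(T^\xi)}\;
D(Y_\xi|B)\prod_{y\in Y'_\xi}\prod_{b\in B}(1+by).
\end{equation}
We prove (\ref{signs}) by interpolation in $b_1$. The interpolation points come from a symmetry that mixes the variables with the parameters.

\begin{lem}\label{l:sym} After division by $p(A)^m$, both sides of (\ref{signs}) are symmetric in the $N$ variables $Z=(X,A^{-1})$. Both are polynomials in $B$, of degree at most $n$ in each $b_i$.
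\end{lem}
\begin{proof}
Consider first the left-hand side. Let $\la,\nu\subseteq(m^n)$, and let $(m^k,\nu)$ be $\nu$ preceded by $k$ parts equal to $m$. Since $e_r(A^{-1})=e_{k-r}(A)/p(A)$, the dual Jacobi--Trudi formula of order $m$ gives
\begin{align*}
s_{(m^k,\nu)/\la}(A^{-1})&=\det\bigl(e_{k+\nu'_i-\la'_j-i+j}(A^{-1})\bigr)\\
&=p(A)^{-m}\det\bigl(e_{\la'_j-\nu'_i-j+i}(A)\bigr)=p(A)^{-m}s_{\la/\nu}(A).
\end{align*}
By Pieri's rule, $f_\la(A|B)=\sum_\nu f_\nu(\emptyset|B)\,s_{\la/\nu}(A)$. Multiplying by $s_\la(X)$ and summing over $\la\subseteq(m^n)$, we obtain
$$
p(A)^{-m}S_m(X;A|B)=\sum_{\nu\subseteq(m^n)}f_\nu(\emptyset|B)\,s_{(m^k,\nu)}(X,A^{-1}),
$$
which is symmetric in $Z$. The degree bound is clear from (\ref{def}).

On the right-hand side, write $Y_\xi=Z_I^{-1}$ and $Y'_\xi=Z_{I^c}$, where $Z_I$ is the subsequence indexed by $I\subseteq\{1,\ldots,N\}$. The map $\xi\mapsto I$ is a bijection onto the subsets with $|I|\equiv k$, and $p_\xi=p(A)p(Z_I)$. So the right-hand side divided by $p(A)^m$ is
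$$
\sum_{|I|\equiv k}\frac{p(Z_I)^m}{\Psi(Z_I^{-1},Z_{I^c})}\;D(Z_I^{-1}|B)\prod_{i\notin I}\prod_{b\in B}(1+bz_i),
$$
which is again symmetric. By lemma~\ref{l:D}(i) with $\rho=|I|-k$, each term is a polynomial in $B$ of degree at most $(|I|-k)+(N-|I|)=n$ in each $b_i$.
\end{proof}

We argue by induction on $k$. For the initial case, note that theorem~\ref{th:Ok} also holds for odd $N$. Indeed, apply it to $N+1$ variables, write its right-hand side as in lemma~\ref{l:op}, and let $z_{N+1}\to0$. The terms with $\xi_{N+1}=-1$ vanish to order $m+N>0$, and the others tend to the terms for $N$ variables.

Let $k=1$, so that $B$ is empty and $K_B=1$. For each $\la\subseteq(m^n)$ there is exactly one partition $\mu$ with even columns such that $\mu/\la$ is a horizontal strip. It is obtained by adding a cell to each odd column, so $\mu_1=\la_1$ and $a_1^{|\mu/\la|}=f_\la(a_1)$. The branching rule and theorem~\ref{th:Ok} give
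$$
S_m(X;a_1|\emptyset)=\sum_{\mu\subseteq(m^{n+1}),\ \mu'\,\mathrm{even}}s_\mu(X,a_1)=O^0_m(X,a_1),
$$
as required.

Now let $k\geq2$, and set $b_1=-a_k$ in (\ref{signs}). By (\ref{def}), the left-hand side becomes $S_m(X;A^-|B^-)$, where $A^-=(a_1,\ldots,a_{k-1})$ and $B^-=(b_2,\ldots,b_{k-1})$. On the right there are two kinds of terms.
\begin{itemize}
\item If $\xi_N=-1$, then $1/a_k\in Y'_\xi$, and the term contains the factor $1+b_1/a_k=0$.
\item If $\xi_N=1$, then $Y_\xi=(a_k,Y)$ up to order. By lemma~\ref{l:D}(ii),
$$
D(Y_\xi|B)\prod_{y\in Y'_\xi}(1+b_1y)=D(Y|B^-)\prod_{y\in(Y,Y'_\xi)}(1-a_ky).
$$
The last product cancels exactly the factors of $\Psi(T^\xi)$ that involve $a_k$.
\end{itemize}
So the right-hand side becomes that of (\ref{signs}) for $(A^-,B^-)$. By induction, the two sides agree at $b_1=-a_k=-1/z_N$.

By the symmetry in lemma~\ref{l:sym}, they then agree at $b_1=-1/z_i$ for every $i=1,\ldots,N$. They are polynomials in $b_1$ of degree at most $n<N$, so they are equal. This proves theorem~\ref{th:bd}.

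\section{The cases of two, three and four parameters}
In this section $B$ consists of zeros. For $d=0,1,2$, the kernel (\ref{K0}) equals
$$
1,\qquad 1-z,\qquad 1+z\bigl(e_1(U)-e_1(V^{-1})\bigr)-z^2,
$$
respectively.

\medskip
\textbf{The case $k=2$.} Lemma~\ref{l:op} gives $O^1_r(A)=h_r(a_1,a_2)$ and $O^0_r(A)=h_r(1,a_1a_2)$ for $r\geq0$, so theorem~\ref{th:main} is (\ref{iw}). Theorem~\ref{th:bd} answers Bressoud's original question as follows.

\begin{coro}\label{c:two} For $m\geq0$ and $T=(X,a_1,a_2)$,
\begin{align*}
\sum_{\la\subseteq(m^n)}f_\la(a_1,a_2)\,s_\la(X)&=O^0_m(T)-a_1a_2\,O^0_{m-1}(T)\\
&=\sum_{\substack{\xi\in\{\pm1\}^{n+2}\\ |\xi|\equiv0}}\frac{p_\xi(T)^m-a_1a_2\,p_\xi(T)^{m-1}}{\Psi(T^\xi)}.
\end{align*}
\end{coro}

The first equality is a discrete counterpart of the shift argument that removes a corner weight in last passage percolation; compare \cite[lemma~3.3]{BFO}.

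\medskip
\begin{rem}
Theorem~5 of \cite{JZ}, in the arXiv version, expresses the same sum as $\sum_{\xi\in\{\pm1\}^n}\beta(\xi)\,\Phi(X^\xi;A|\emptyset)\,p_\xi(X)^m$. For $n=2$ and $x=x_1x_2$, the coefficient given there for $\xi=(-1,-1)$ is
$$
\beta(\xi)=\frac{1-a_1a_2/x}{1-a_1a_2}\left(1-(a_1a_2)^{m+1}\,\frac{1-1/x}{1-1/(a_1a_2x)}\right).
$$
The corresponding term has a pole along $a_1a_2x_1x_2=1$, and the other three terms do not. As the bounded sum is a polynomial, that formula cannot hold for generic parameters. Corollary~\ref{c:two} shows that the parameters have to be inverted along with the variables. The three specializations treated in \cite[section~4]{JZ} are not affected.
\end{rem}

\textbf{The case $k=3$.} The four terms of lemma~\ref{l:op} are the partial fraction expansion of a complete symmetric function in four variables. Thus $O^0_r(A)=P_r$ and $O^1_r(A)=Q_r$ for $r\geq-3$. The factor $j=1$ in theorem~\ref{th:main} is $1-a_1a_2a_3\tau_1$, and $Q_r-a_1a_2a_3Q_{r-1}=h_r(A)$. The remaining factors are those of theorem~\ref{th:JZ}, which is therefore recovered. Its bounded version is the following.

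\begin{coro} Let $k=3$ and $m\geq0$, and write $O_{r,\gamma}=O^0_{r,\gamma}(X,A)$. Then
\begin{align*}
\sum_{\la\subseteq(m^n)}f_\la(A)\,s_\la(X)={}&O_m-\bigl(e_2(A)+e_3(A)e_1(X)\bigr)O_{m-1}\\
&+e_3(A)\,O_{m-1,(1,0,\ldots,0)}-e_3(A)^2\,O_{m-2}.
\end{align*}
\end{coro}
Here we used that $w_lO_r=0$ for $l\geq2$, because two columns in (\ref{O}) then coincide.

\medskip
\begin{ex}
Take $m=1$. Then $O_1=\sum_re_{2r}(X,A)$ and $O_0=1$, while $O_{0,(1,0,\ldots,0)}=O_{-1}=0$. The corollary gives $\sum_re_{2r}(X,A)-e_2(A)-e_3(A)e_1(X)$. This agrees with the value $f_{(1^r)}(A)=e_r(A)+e_{r-2}(A)+\cdots$ given by (\ref{skew}).
\end{ex}

\textbf{The case $k=4$.} This is the first case to which theorem~\ref{th:opt}(i) applies. With $z_j=a_1a_2a_3a_4\,\tau_{j-1}\tau_j$, theorem~\ref{th:main} reads
$$
f_\la(A)=\prod_{j=1}^n\Bigl(1+z_j\bigl(e_1(W_j)-e_1(W_{j-1}^{-1})\bigr)-z_j^2\Bigr)\prod_{j=1}^nO^j_{c_j}(A).
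$$
For $j\geq2$, the $j$th operator is a sum of four products of an operator on factor $j-1$ and an operator on factor $j$. By theorem~\ref{th:opt}(ii), four is the least possible number when $j\geq4$.

\end{document}
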